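# Gauss' law and local covariance for gauge theories on arbitrary backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders, Dappiaggi and Hack computed the centre of the quantised $p$-form field and showed that it obstructs local covariance. We compute the centre, and the exact kernel of every embedding, for a class of gauge theories that also contains Yang–Mills theory and gravity linearised about arbitrary solutions. This proves a conjecture of Fewster and Hunt. We decide on which backgrounds local covariance holds, show that it cannot be repaired on the others, and identify the topological condition that replaces it. Finally, we determine the exact obstruction to locality in classical nonlinear Yang–Mills–Higgs theory.

## 1. Previous results

Let $M$ be globally hyperbolic with Cauchy surface $\Sigma$. Sanders, Dappiaggi and Hack [SDH] proved three things about the $p$-form potential:

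- its centre is generated by the flux observables $\ker(H^p_c(\Sigma)\to H^p(\Sigma))$;
- embeddings of spacetimes can annihilate linear observables, but only central ones;
- for $p=1$ the centre cannot be divided out functorially.

They left open what happens for linearised gravity, what should replace the injectivity axiom, and whether interactions restore it.

The best later results known to me are the following.

- **Abelian theories.** Benini, Dappiaggi, Hack and Schenkel [BDHS] proved that no quotient of the $U(1)$ theory is locally covariant. Becker, Schenkel and Szabo [BSS] gave an exact injectivity criterion. Benini [Be] showed that $p$-form observables are separating and non-redundant.
- **Linearised Yang–Mills theory.** Costeri, Murro, Schmid and Singh [CMSS] characterised non-degeneracy, and proved separation and non-redundancy, for *flat* background connections.
- **Linearised gravity.** Fewster and Hunt [FH] showed that for *compact* $\Sigma$ the degenerate directions of the presymplectic form are exactly the pure gauge solutions. They conjectured the same for a large class of non-compact $\Sigma$. Khavkine [K1, K2] related degeneracies to compatibility complexes and treated *constant curvature*. He expected Killing sheaf cohomology to govern general backgrounds.
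- **General theories.** Hack and Schenkel [HS] constructed the algebras and left their centres to a case-by-case analysis.

We need no flatness, symmetry, analyticity or asymptotic conditions. In particular, the number of local Killing fields may vary from point to point.

## 2. Setting and results

Spacetimes are connected, oriented, time-oriented and globally hyperbolic, of dimension $n\ge3$. Cauchy surfaces are smooth and spacelike. A *region* is a non-empty, open, causally convex subset. We write $J(C)=J^+(C)\cup J^-(C)$, and $D(S)$ for the Cauchy development of an open set $S\subset\Sigma$.

All sections are smooth. The subscript $c$ means compact support. The subscript $sc$ means vanishing outside $J(C)$ for some compact $C\subset M$.

**Definition.** Let $V,W$ be real vector bundles over $M$ with non-degenerate symmetric fibre forms. Write $\langle\cdot,\cdot\rangle$ for the integrated pairings and $\dagger$ for formal adjoints. A *linear gauge theory* consists of differential operators $P=P^\dagger$ on $V$ and $K:W\to V$ with $PK=0$. We require a differential operator $T:V\to W$ and normally hyperbolic operators $\Box_V,\Box_W$ such that
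$$\Box_V=P+KT,\qquad \Box_VK=K\Box_W .$$

We say that $K$, or the theory, has *finite type* if there are a vector bundle $\hat W$ with a connection $\nabla$, a bundle map $\pi:\hat W\to W$, and differential operators $j:W\to\hat W$ and $B:V\to T^*M\otimes\hat W$ such that
$$\pi j=1,\qquad \nabla j=BK. \tag{1}$$
The connection need not be flat.

**Examples.**

1. *$p$-forms:* $P=\delta d$, $K=d$, $T=\delta$ and $\Box_W=d\delta+\delta d$. Maxwell theory ($p=1$) has finite type.
2. *Yang–Mills theory about any solution $A$:* $K=d_A$, $T=\delta_A$ and $\Box_W=TK$. Here (1) holds with $j,\pi,B$ the identity.
3. *Gravity about any metric with $\mathrm{Ric}=\lambda g$:* $P$ is twice the linearisation of $\mathrm{Ric}-\lambda g$. The fibre form is $\bar h^{ab}k_{ab}$, where the bar is trace reversal. Take $K\xi=\mathcal L_\xi g$, $Th=-\operatorname{div}\bar h$ and $\Box_W=TK$. With $h=K\xi$, the classical identity
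$$\nabla_a\nabla_b\xi_c=(\mathrm{Riem}\cdot\xi)_{abc}+\tfrac12(\nabla_ah_{bc}+\nabla_bh_{ac}-\nabla_ch_{ab})$$
gives (1) with $j\xi=(\xi,\nabla\xi)$.
4. *Minimally coupled Einstein–Yang–Mills–Higgs theory about any solution:*
$$K(\xi,\lambda)=(\mathcal L_\xi g,\ d_A\lambda+\iota_\xi F_A,\ \nabla^A_\xi\phi-\lambda\phi).$$
The principal parts of $P$ and $K$ are block diagonal. So we can take the direct sum of the operators $T$ above, $\Box_W=TK$, and $j(\xi,\lambda)=(\xi,\nabla\xi,\lambda)$.

Let $G^\pm$ be the retarded and advanced Green operators of $\Box_V^\dagger$, and put $G=G^--G^+$. The observables of a region $U$ and their Peierls bracket are
$$\mathcal E(U)=\frac{\{f\in\Gamma_c(U,V):K^\dagger f=0\}}{P\,\Gamma_c(U,V)},\qquad \tau(f,h)=\langle f,Gh\rangle .$$
They are intrinsic to $U$, because the Green operators of $M$ restrict to those of $U$.

The quantum algebra $\mathcal A(U)$ is the unital $*$-algebra with hermitian generators $\Phi(f)$, linear in $f\in\mathcal E(U)$, and relations $[\Phi(f),\Phi(h)]=i\tau(f,h)$. An external current, as in [SDH], is removed by subtracting one solution on $M$. Put
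$$\mathcal C(U)=\{f\in\mathcal E(U):\tau(f,\mathcal E(U))=0\},\qquad \mathcal N(U,M)=\ker\big(\mathcal E(U)\to\mathcal E(M)\big).$$
The map preserves $\tau$, so $\mathcal N(U,M)\subset\mathcal C(U)$.

For open $O\subset M$, let $\mathfrak k(O)=\{\kappa\in\Gamma(O,W):K\kappa=0\}$ be the space of *Killing parameters*. In gravity these are the Killing vector fields. Direct limits below run over compact sets $C$, and quotients are by the image of the indicated space.

**Theorem A (centre and kernel).** The centre of $\mathcal A(M)$ is the polynomial algebra on $\mathcal C(M)$. The kernel of $\mathcal A(U)\to\mathcal A(M)$ is the ideal generated by $\Phi(\mathcal N(U,M))$. Moreover:

1. For every linear gauge theory and every region $U$,
$$\mathcal N(U,M)\cong\Big(\varinjlim_{C\subset U}\mathfrak k_{sc}\big(M\setminus J(C)\big)\Big)\Big/\,\mathfrak k_{sc}(M).$$
2. For every theory of finite type, and for $p$-forms,
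$$\mathcal C(M)\cong\Big(\varinjlim_{C\subset M}\mathfrak k\big(M\setminus J(C)\big)\Big)\Big/\,\mathfrak k(M).$$
A spacelike compact solution is degenerate for the presymplectic form if and only if it lies in $K\Gamma(M,W)$.
3. For every theory of finite type, the pairing between $\mathcal E(M)$ and $\ker P/K\Gamma(M,W)$ is non-degenerate in both arguments.

Part 2 contains the formula of [SDH], and proves the Fewster–Hunt conjecture on every background. Parts 2 and 3 remove the flatness assumption from the phase space results of [CMSS].

Let $\mathsf{Loc}_M$ be the category of spacetimes $N$ equipped with a local isometry $N\to M$ preserving both orientations. Its morphisms are embeddings over $M$ with causally convex image. A theory on $M$ pulls back to each $N$, so $\mathcal A$ is a functor on $\mathsf{Loc}_M$.

**Theorem B (dichotomy).** For a theory of finite type on $M$, the following are equivalent.

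- (a) $\mathfrak k(O)=0$ for every open $O\subset M$.
- (b) Every $\mathcal A(N)$, $N\in\mathsf{Loc}_M$, has trivial centre.
- (c) $\mathcal A$ is locally covariant: every morphism induces an injection.
- (d) Every morphism maps centre into centre.
- (e) There is a natural transformation, by unital homomorphisms, from $\mathcal A$ to a functor whose values are non-zero unital algebras and injective homomorphisms.

Taking $M$ of constant curvature shows that linearised gravity, on the category of all vacuum spacetimes with a given cosmological constant, has no locally covariant quotient or extension with non-zero algebras.

**Theorem C (what replaces injectivity).**

1. If $M$ has non-compact Cauchy surfaces, the following are equivalent for a region $U$:
   - (i) $H_{n-2}(U;\mathbb R)\to H_{n-2}(M;\mathbb R)$ is injective;
   - (ii) $\mathcal A(U)\to\mathcal A(M)$ is injective for Maxwell theory;
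   - (iii) $\mathcal A(U)\to\mathcal A(M)$ is injective for every theory of finite type on $M$.
2. Let $n=4$, let $\Sigma$ be compact, and let $S\subsetneq\Sigma$ be any non-empty open set, for instance a ball. There is an $SU(2)$ Yang–Mills background on $M$ for which $\mathcal A(D(S))\to\mathcal A(M)$ is not injective.

A purely topological axiom was considered unlikely in [SDH]. By Theorem C there is one for spatially non-compact targets. For compact targets, even contractible regions can fail.

For the nonlinear theory, let $\Sigma$ be a connected oriented Riemannian manifold of dimension $d\ge2$. Fix a principal bundle over $\Sigma$ with compact connected structure group, an invariant inner product on its Lie algebra $\mathfrak g$, and a finite-dimensional orthogonal representation $F$, possibly zero.

*Data* on an open set $S\subset\Sigma$ consist of a connection $A$, a Higgs field $\phi$ and their momenta $E,\psi$, subject to Gauss' law
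$$K_{A,\phi}^\dagger(E,\psi)=0,\qquad K_{A,\phi}\lambda=(d_A\lambda,-\lambda\phi).$$
Let $\mathfrak z$ be the space of central elements of $\mathfrak g$ that act trivially on $F$. The $\mathfrak z$-component $*E_{\mathfrak z}$ is a closed $(d-1)$-form. An *observable* is a gauge-invariant function of the data, or of the solution, that depends only on the germ along some compact set.

**Theorem D (nonlinear theory).**

1. Data on $S$ agree near each compact subset of $S$ with some data on $\Sigma$ if and only if $*E_{\mathfrak z}$ integrates to zero over every $(d-1)$-cycle of $S$ that bounds in $\Sigma$. Consequently, the observables of $S$ inject into those of $\Sigma$ for all $S$ if and only if $\mathfrak z=0$.
2. Let $F=0$, and let the bundle be given over a four-dimensional spacetime $M$. A Yang–Mills solution on a connected region $U$ agrees near each compact subset of $U$ with some solution on $M$ if and only if $(*F_A)_{\mathfrak z}$ integrates to zero over every 2-cycle of $U$ that bounds in $M$. In particular, for semisimple groups the observables of $U$ always inject into those of $M$.

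Scalar electrodynamics and the bosonic sector of the Standard Model have $\mathfrak z=0$. Theorem D is a classical statement; it does not construct an interacting quantum theory.

## 3. Operators of finite type

In this section $K$ satisfies (1) on an arbitrary manifold $X$ with a volume density.

If $K\kappa=0$, then $j\kappa$ is parallel. For connected $O$ this gives $\dim\mathfrak k(O)\le\operatorname{rank}\hat W$. It also gives *unique continuation*: an element of $\mathfrak k(O)$ that vanishes on a non-empty open set is zero.

The next lemma replaces Poincaré duality. Its proof adapts the fibre integration in the compactly supported Poincaré lemma.

**Lemma 1.** Let $u\in\Gamma(X,V)$. Let $\ell:\Gamma_c(X,W)\to\mathbb R$ be linear, with no continuity assumed, and suppose that $\ell(K^\dagger v)=\langle v,u\rangle$ for all $v\in\Gamma_c(X,V)$. Then $\ell=\langle\cdot,\chi\rangle$ for a smooth section $\chi$, and $K\chi=u$.

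*Proof.* It suffices to represent $\ell$ on a cube $\Omega=(0,1)^m$ whose closure lies in a trivialising chart. Local representatives agree on overlaps, they represent $\ell$ globally by a partition of unity, and $K\chi=u$ then follows from the hypothesis.

Regard test sections as dual densities, so that all pairings are Euclidean $L^2$ pairings. Write $x^{i,s}$ for the point $x$ with its $i$-th coordinate replaced by $s$. Let $\Pi_i(x,s)$ be the matrix solution of the ordinary differential equation $\nabla_i^\dagger\Pi_i(\cdot,s)=0$ with $\Pi_i=1$ at $x_i=s$. Fix $b\in C_c^\infty(0,1)$ with integral $1$, and define
$$R_i\sigma(x)=b(x_i)\int_0^1\Pi_i(x,s)\,\sigma(x^{i,s})\,ds,$$
$$H_i\sigma(x)=-\int_0^{x_i}\Pi_i(x,s)\,(\sigma-R_i\sigma)(x^{i,s})\,ds .$$
Then $\nabla_i^\dagger H_i=1-R_i$. Since $\Pi_i(x,s)\Pi_i(x^{i,s},s')=\Pi_i(x,s')$, the second integrand has integral zero over $(0,1)$. Hence $H_i$, like $R_i$, preserves $C_c^\infty(\Omega)$. Their transposes are integrals along coordinate segments with smooth kernels, so they preserve $C^\infty(\bar\Omega)$.

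Set
$$H=\sum_i B_i^\dagger H_iR_{i-1}\cdots R_1\pi^\dagger,\qquad R=j^\dagger R_m\cdots R_1\pi^\dagger .$$
By (1), $K^\dagger B_i^\dagger=j^\dagger\nabla_i^\dagger$ and $j^\dagger\pi^\dagger=1$. The sum therefore telescopes to
$$K^\dagger H=1-R .$$
The operator $R$ integrates over all $m$ variables. Its kernel is smooth on $\bar\Omega\times\bar\Omega$ and supported in $(\operatorname{supp}b)^m\times\bar\Omega$. Thus $R$ is compact on $L^2(\Omega)$, with $RL^2\subset C_c^\infty(\Omega)$ and $R^tL^2\subset C^\infty(\bar\Omega)$.

Put $w=H^tu\in C^\infty(\bar\Omega)$. For $\rho\in C_c^\infty(\Omega)$ we have
$$\ell(\rho-R\rho)=\langle\rho,w\rangle .$$
Since $\ker(1-R)\subset C_c^\infty(\Omega)$, this gives $w\perp\ker(1-R)$. By the Fredholm alternative, $(1-R^t)\chi_0=w$ has a solution in $L^2$. It is smooth because $\chi_0=w+R^t\chi_0$. The functional $\ell'=\ell-\langle\cdot,\chi_0\rangle$ vanishes on $(1-R)C_c^\infty(\Omega)$.

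The space $Z=\ker(1-R^t)$ is finite-dimensional and consists of smooth functions. If $\rho\in C_c^\infty(\Omega)$ is orthogonal to $Z$, then $\rho=(1-R)\sigma$ for some $\sigma\in L^2$. Here $\sigma=\rho+R\sigma\in C_c^\infty(\Omega)$, so $\ell'(\rho)=0$. By linear algebra, $\ell'$ is the pairing with an element of $Z$. ∎

**Corollary 2.**

- (a) If $\langle f,u\rangle=0$ for all $f\in\Gamma_c(X,V)$ with $K^\dagger f=0$, then $u\in K\Gamma(X,W)$.
- (b) If $\rho\in\Gamma_c(X,W)$ is orthogonal to $\mathfrak k(X)$, then $\rho\in K^\dagger\Gamma_c(X,V)$.
- (c) Let $O_1\supset O_2\supset\cdots$ be non-empty connected open sets such that each compact subset of $X$ meets only finitely many of them. Every $\rho\in\Gamma_c(O_1,W)$ equals $K^\dagger w$ for some $w\in\Gamma(X,V)$ with $\operatorname{supp}w\subset O_1$.

*Proof.* (a) The functional $K^\dagger v\mapsto\langle v,u\rangle$ is well defined. Extend it linearly and apply Lemma 1.

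(b) By Lemma 1 with $u=0$, every linear functional that vanishes on $K^\dagger\Gamma_c(X,V)$ vanishes on $\rho$.

(c) A functional on $\Gamma_c(O_k,W)$ that annihilates $K^\dagger\Gamma_c(O_k,V)+\Gamma_c(O_{k+1},W)$ is a Killing parameter vanishing on $O_{k+1}$. It is therefore zero, so this sum is all of $\Gamma_c(O_k,W)$. Starting from $\rho_1=\rho$, write $\rho_k=K^\dagger v_k+\rho_{k+1}$ accordingly. The sum $w=\sum_k v_k$ is locally finite and satisfies $K^\dagger w=\rho$. ∎

Solvability statements like (b) and (c) are known in the gluing literature [Co, De, Hi, IMOT].

A *compact domain* means a compact codimension-zero submanifold with smooth boundary. If $L$ is a compact domain in a connected manifold $\Sigma$, then $\Sigma\setminus L$ has finitely many components. Call a component *bounded* if it is relatively compact. Every unbounded component begins a sequence as in (c): exhaust $\Sigma$ by compact domains and choose nested unbounded components of their complements.

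## 4. Observables as solutions

A normally hyperbolic operator is bijective on sections with past compact support, and its inverse enlarges supports at most to their causal future. The time-reversed statement also holds [Ba]. Below, the upper sign refers to past compact supports and the lower sign to future compact ones.

**Lemma 3.** Let $f$ and $u$ have past (future) compact support.

- (a) If $K^\dagger f=0$, then $PG^\pm f=f$.
- (b) If $Pu=0$, then $u=K\chi$ with $\operatorname{supp}\chi\subset J^\pm(\operatorname{supp}u)$.

*Proof.* (a) We have $\Box_W^\dagger K^\dagger G^\pm f=K^\dagger f=0$, so $K^\dagger G^\pm f=0$. Now use $P=\Box_V^\dagger-T^\dagger K^\dagger$.

(b) Let $\chi$ be the retarded (advanced) solution of $\Box_W\chi=Tu$. Then $\Box_VK\chi=KTu=\Box_Vu$, so $K\chi=u$. ∎

Suppose that $K^\dagger f=K^\dagger h=0$, that $f$ has compact support, and that $h$ is supported between two Cauchy surfaces. Then $PGh=0$. Integration by parts gives $\langle f,G^\pm h\rangle=\langle PG^\mp f,G^\pm h\rangle=\langle G^\mp f,h\rangle$. Hence
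$$\langle f,Gh\rangle=-\langle Gf,h\rangle. \tag{2}$$
In particular, $\tau$ is antisymmetric and well defined on $\mathcal E(U)$.

For a region $U$, let $\Gamma_U$ denote the sections **on $M$** supported in $J(C)$ for some compact $C\subset U$. Define $\Gamma^\pm_U$ in the same way using $J^\pm(C)$. Thus $\Gamma_M=\Gamma_{sc}$. We have
$$\Gamma_U=\Gamma_U^++\Gamma_U^-,\qquad \Gamma_U^+\cap\Gamma_U^-=\Gamma_c(U). \tag{3}$$
For the first identity, take a compact neighbourhood $C'\subset U$ of $C$ and a partition of unity subordinate to $I^+(C')$, $I^-(C')$ and $M\setminus J(C)$. The second follows from causal convexity and global hyperbolicity.

The next proposition is a relative version of the standard isomorphism for $U=M$ [HS, K1].

**Proposition 4.** The operator $G$ induces an isomorphism $\mathcal E(U)\cong(\ker P\cap\Gamma_U)/K\Gamma_U$.

*Proof.* If $f=Pk$ with $k\in\Gamma_c(U)$, then $G^\pm f-k\in K\Gamma_U^\pm$ by Lemma 3. So the map is well defined.

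Let $u\in\ker P\cap\Gamma_U$, and write $u=u_--u_+$ with $u_\pm\in\Gamma^\pm_U$. Then $f=Pu_+=Pu_-$ lies in $\Gamma_c(U)$ by (3), and $K^\dagger f=0$. Lemma 3 gives $G^\pm f-u_\pm\in K\Gamma_U^\pm$. Hence $Gf-u\in K\Gamma_U$, which proves surjectivity.

Suppose that $Gf=K(\chi_--\chi_+)$ with $\chi_\pm\in\Gamma_U^\pm$. Then $k=G^+f-K\chi_+=G^-f-K\chi_-$ lies in $\Gamma_c(U)$, and $Pk=f$. This proves injectivity. ∎

**Lemma 5.** The map sending $K\chi$ to the restriction of $\chi$ to $M\setminus J(C)$ induces an isomorphism
$$\frac{K\Gamma(M,W)\cap\Gamma_U}{K\Gamma_U}\cong\Big(\varinjlim_{C\subset U}\mathfrak k(M\setminus J(C))\Big)\Big/\,\mathfrak k(M).$$
The same holds with $\Gamma_{sc}(M,W)$ and $\mathfrak k_{sc}$ in place of $\Gamma(M,W)$ and $\mathfrak k$.

*Proof.* Let $\mathcal X=\{\chi\in\Gamma(M,W):K\chi\in\Gamma_U\}$. The left side is $\mathcal X/(\Gamma_U+\mathfrak k(M))$. Restriction maps $\mathcal X$ to the direct limit, with kernel $\Gamma_U$.

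To see that restriction is onto, let $\kappa\in\mathfrak k(M\setminus J(C))$, and take $C'$ as above. Choose a smooth function $\theta$ that vanishes near $J(C)$ and equals $1$ outside $I^+(C')\cup I^-(C')$. Then $\theta\kappa\in\mathcal X$ represents $\kappa$. The same argument applies with spacelike compact supports. ∎

## 5. Proof of Theorem A

**The algebras.** Symmetrisation is a natural linear isomorphism $\operatorname{Sym}_{\mathbb C}\mathcal E\to\mathcal A$. It turns $[\Phi(f),\cdot]$ into the derivation extending $i\tau(f,\cdot)$. For $z\in\mathcal C$, it turns multiplication by $\Phi(z)$ into multiplication by $z$.

On a finite-dimensional subspace $\mathcal E_0$, the functionals $\tau(f,\cdot)$ span the annihilator of $\mathcal E_0\cap\mathcal C$. Hence the centre is $\operatorname{Sym}_{\mathbb C}\mathcal C$. The kernel of the map of symmetric algebras induced by a linear map is the ideal generated by the linear kernel. Since $\mathcal N\subset\mathcal C$, the claim about ideals follows.

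**Part 1.** Apply Proposition 4 to $U$ and to $M$. This gives $\mathcal N(U,M)\cong(K\Gamma_{sc}\cap\Gamma_U)/K\Gamma_U$, and Lemma 5 completes the proof.

**Part 2.** We have $[f]\in\mathcal C(M)$ if and only if $Gf$ annihilates every $h\in\Gamma_c(M,V)$ with $K^\dagger h=0$. Corollary 2(a), or Poincaré duality in the case of $p$-forms, therefore gives
$$[f]\in\mathcal C(M)\iff Gf\in K\Gamma(M,W). \tag{4}$$
The formula now follows from Proposition 4 and Lemma 5 with $U=M$.

By Green's formula, the usual presymplectic form on spacelike compact solutions is, up to normalisation, $\omega(u,u')=\langle Pu_+,u'\rangle$, where $u=u_--u_+$. The proof of Proposition 4 shows that $\omega$ is the pull-back of $\tau$. So (4) identifies its degenerate directions.

**Part 3.** A solution annihilated by all observables is pure gauge, by Corollary 2(a).

Conversely, suppose that $[f]\in\mathcal E(M)$ annihilates all smooth solutions. Then $[f]\in\mathcal C(M)$, so $Gf=K\chi$ by (4). Write $M=\mathbb R\times\Sigma$ with Cauchy level sets [BS], and let $I=(-1,1)$. Choose a compact domain $L\subset\Sigma$ such that $Gf=0$ on $O=I\times(\Sigma\setminus L)$. After adding the bounded components of $\Sigma\setminus L$ to $L$, we may assume that all remaining components are unbounded.

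Suppose that $\rho\in\Gamma_c(O,W)$ equals $K^\dagger v$ for some $v\in\Gamma_c(I\times\Sigma,V)$. Apply Corollary 2(c) in $X=M$ to each component of $O$. This gives $w\in\Gamma(M,V)$, supported in $O$, with $K^\dagger w=\rho$. Then $h=v-w$ satisfies $K^\dagger h=0$ and is supported between two Cauchy surfaces. So $Gh$ is a smooth solution, and (2) gives
$$0=-\langle f,Gh\rangle=\langle Gf,v-w\rangle=\langle K\chi,v\rangle=\langle\chi,\rho\rangle .$$

Consequently there is a linear functional on $\Gamma_c(I\times\Sigma,W)$ that equals $\langle\cdot,\chi\rangle$ on $\Gamma_c(O,W)$ and vanishes on $K^\dagger\Gamma_c(I\times\Sigma,V)$. By Lemma 1 it is given by some $\kappa\in\mathfrak k(I\times\Sigma)$, and $\kappa=\chi$ on $O$.

Take $\theta\in C_c^\infty(I)$ equal to $1$ near $0$. Then $\chi_0=\theta(t)(\chi-\kappa)$ has compact support, and the spacelike compact solution $Gf-K\chi_0$ vanishes near $t=0$. Its parts in $\{\pm t>0\}$ are solutions in $\Gamma_M^\pm$, so they lie in $K\Gamma_{sc}$ by Lemma 3(b). Proposition 4 now gives $[f]=0$. ∎

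### Consequences

**The $p$-form formula.** Here $\mathfrak k$ consists of closed $(p-1)$-forms. A form that is exact outside $J(C)$ agrees, outside a larger $J(C')$, with a global exact form. Also, the sets $J(L)$ with $L\subset\Sigma$ compact are cofinal, and $M\setminus J(L)=D(\Sigma\setminus L)$. So Part 2 gives
$$\mathcal C(M)\cong\Big(\varinjlim_L H^{p-1}(\Sigma\setminus L)\Big)\Big/H^{p-1}(\Sigma)\cong\ker\big(H^p_c(\Sigma)\to H^p(\Sigma)\big),$$
which is the formula of [SDH].

**Killing sheaf cohomology.** Assume finite type, and let $\mathscr K$ be the restriction to $\Sigma$ of the sheaf $\mathfrak k$. For open $S\subset\Sigma$, the map $\mathfrak k(D(S))\to\mathscr K(S)$ is injective by unique continuation.

It is also onto. Extend a germ along $S$ to any section $\chi$ on $D(S)$. Then $K\chi$ vanishes near $S$. By Lemma 3(b) on each component, its future and past parts are $K\chi_\pm$, with $\chi_\pm$ vanishing near $S$. So $\chi-\chi_+-\chi_-$ is a Killing parameter with the given germ.

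The exact sequence for cohomology with supports now gives, on every background,
$$\mathcal C(M)\cong\ker\big(H^1_c(\Sigma,\mathscr K)\to H^1(\Sigma,\mathscr K)\big).$$
This confirms the role of the Killing sheaf anticipated in [K2]. The association of charges with Killing fields at infinity is familiar from Abbott and Deser [AD].

**A centre without topology.** Corvino [Co] constructed time-symmetric vacuum data on $\mathbb R^3$ that are Schwarzschild, of mass $m>0$, outside a compact set. Let $M\cong\mathbb R^4$ be a development of such data. The static Killing field near infinity does not come from a global Killing field $\xi$. Otherwise $*d\xi^\flat$ would be closed, and its integral over a large sphere would vanish. But this is the Komar integral, a non-zero multiple of $m$. So linearised gravity on $M$ has a non-trivial centre.

## 6. Proof of Theorem B

Theorem A gives (a)⇒(b). The inclusion $\mathcal N\subset\mathcal C$ gives (b)⇒(c). The implications (b)⇒(d) and (c)⇒(e) are trivial.

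It remains to disprove (d) and (e) when (a) fails. We construct morphisms $N\leftarrow U\to M'$ and an element $z\in\mathcal N(U,N)$ whose image in $\mathcal E(M')$ is not in $\mathcal C(M')$. Such diagrams were used for electromagnetism in [SDH, BDHS]. Here the background cannot be deformed freely, so we build $M'$ by immersion.

**The region $U$.** Let $\kappa\neq0$ be a Killing parameter on a connected open set $O$. Write $M=\mathbb R\times\Sigma$ with metric $-\beta\,dt^2+g_t$ and Cauchy level sets, where $\Sigma=\{t=0\}$ meets $O$. Choose a coordinate ball $\{|x|<3\}\subset\Sigma$ so small that its development $N$ lies in $O$.

For $r<1$, the shells $S_r=\{1-r<|x|<1+r\}$ are connected, since $n\ge3$. The restriction maps between the spaces $\mathfrak k(D(S_r))$ are injective, and the dimensions of these spaces are bounded. So we can fix $\epsilon<1/4$ such that
$$\mathfrak k(D(S_{3\epsilon}))\to\mathfrak k(D(S_\epsilon))\ \text{ is bijective}. \tag{5}$$
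Put $U=D(S_\epsilon)$.

**The observable $z$.** The set $N\setminus J(\{|x|=1\})$ has an inner and an outer component. Consider the Killing parameter equal to $\kappa$ on the inner one and to $0$ on the outer one. Lemma 5 and Proposition 4, applied in $N$, give $z=[f]\in\mathcal N(U,N)$ and $\chi\in\Gamma_{sc}(N,W)$ with $G_Nf=K\chi$. Moreover, $\chi$ agrees with this parameter outside $J(C)$, for some compact $C\subset U$ containing $\operatorname{supp}f$ and the unit sphere. Choose $\epsilon'<\epsilon$ with $J(C)\cap\Sigma\subset S_{\epsilon'}$.

**The spacetime $M'$.** Choose an embedded loop $\gamma\subset S_{3\epsilon}$ that meets $S_{2\epsilon}$ in exactly two radial segments, each crossing that shell. Let $Q\subset S_{3\epsilon}$ be a tubular neighbourhood of $\gamma$, so thin that the two segments pass through different components of $Q\cap S_\epsilon$. Let $Q_0$ be one of these two components.

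Glue disjoint copies of $S_\epsilon$ and $Q$ along $Q_0$ only. The result $\Sigma'$ is a connected manifold. It is Hausdorff because $Q_0$ is closed in $Q\cap S_\epsilon$. It contains $S_\epsilon$ and has a local diffeomorphism to $S_{3\epsilon}$. The copy of $\gamma$ in $\Sigma'$ crosses $S_\epsilon$ only once. Hence the inner and outer parts of $S_\epsilon\setminus\bar S_{\epsilon'}$ lie in the same component of $\Sigma'\setminus\bar S_{\epsilon'}$.

Pull the metric back to $\mathbb R\times\Sigma'$. Let $M'$ be the Cauchy development there of the acausal spacelike hypersurface $\{0\}\times\Sigma'$. With its projection $q$ to $M$, it is an object of $\mathsf{Loc}_M$. Since $\partial_t$ is timelike, the development of $S_\epsilon$ in either spacetime lies in $\mathbb R\times S_\epsilon$ and can be computed there. So $U$ is also a region of $M'$.

**The image of $z$ is not central.** Suppose it is. Then $G_{M'}f=K\chi'$ by (4). Both $G_{M'}f$ and $G_Nf$ restrict to $G_Uf$, so $\eta=(\chi'-\chi)|_U$ lies in $\mathfrak k(U)$. By (5), $\eta$ extends to $D(S_{3\epsilon})$.

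The section $\chi'-q^*\eta$ is defined near $\Sigma'$, equals $\chi$ on $U$, and is a Killing parameter near $\Sigma'\setminus\bar S_{\epsilon'}$. It equals $\kappa$ near the inner part of $S_\epsilon\setminus\bar S_{\epsilon'}$, and it vanishes near the outer part. These parts lie in one component, so unique continuation gives $\kappa=0$. This is a contradiction.

Thus (d) fails, and there is $y\in\mathcal E(M')$ with $[\Phi(z),\Phi(y)]=i1$ in $\mathcal A(M')$.

Suppose that $\nu:\mathcal A\to\mathcal B$ is as in (e). The element $\nu_U\Phi(z)$ maps to zero in $\mathcal B(N)$, so it is zero by injectivity. Applying $\nu_{M'}$ to the commutator gives $1=0$ in $\mathcal B(M')$. So (e) fails. ∎

Condition (a) does occur. On four-dimensional Minkowski space take $A=a(t)\sum_iX_i\,dx^i$, where $[X_i,X_j]=\epsilon_{ijk}X_k$ and $a$ is a non-zero solution of $a''=-2a^3$. This is an $SU(2)$ Yang–Mills field. Since $a$ and $a'$ never vanish together, its curvature components span $\mathfrak{su}(2)$ at every point. So it has no local Killing parameters.

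## 7. Proof of Theorem C, part 1

The equivalence of (i) and (ii) is essentially known [BSS], and we recall the argument. For Maxwell theory, $\alpha\mapsto\delta\alpha$ defines a map
$$\ker\big(H^2_c(U)\to H^2_c(M)\big)\to\mathcal N(U,M).$$

- *It is injective.* If $\delta\alpha=\delta dk$ with $k\in\Omega^1_c(U)$, then $\Box(\alpha-dk)=0$. Compact support gives $\alpha=dk$.
- *It is surjective.* Suppose that $f\in\Omega^1_c(U)$ equals $\delta dk$ with $k\in\Omega_c^1(M)$. Then $\Box\,dk=df$, so $dk$ is supported in $J^+(\operatorname{supp}f)\cap J^-(\operatorname{supp}f)\subset U$.

The natural Poincaré isomorphism $H^2_c\cong H_{n-2}$ gives (i)⇔(ii). Clearly (iii) implies (ii).

Assume (ii). The Killing parameters of Maxwell theory are the locally constant functions. No non-zero constant is spacelike compact, because $\Sigma$ is non-compact. So by Theorem A(1), every spacelike compact, locally constant function on $M\setminus J(C)$, with $C\subset U$ compact, vanishes outside $J(C')$ for some compact $C'\subset U$.

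Now take any theory of finite type and any $\kappa\in\mathfrak k_{sc}(M\setminus J(C))$. Let $e$ be the indicator function of the union of those components of $M\setminus J(C)$ on which $\kappa\not\equiv0$. It is locally constant, and it is spacelike compact by unique continuation. Hence $e$, and therefore $\kappa$, vanishes outside some $J(C')$ with $C'\subset U$. Theorem A gives (iii). ∎

## 8. Proofs of Theorem D and Theorem C, part 2

**Lemma 6.** On a ball in $\mathbb R^d$, $d\ge2$, with the trivial bundle, there is a compactly supported pair $(A,\phi)$ with $\ker K_{A,\phi}=\mathfrak z$.

*Proof.* Choose bases $X_a$ of $\mathfrak g$ and $e_k$ of $F$. Choose non-zero bump functions $b_a,c_k$ supported in pairwise disjoint small closed balls. Put
$$A=\sum_ab_aX_a\,dx^2,\qquad \phi=\sum_kc_ke_k .$$
If $K_{A,\phi}\lambda=0$, then $\lambda$ equals a constant $\lambda_0$ on the connected complement of the small balls. Also $\partial_1\lambda=0$ everywhere, so $\lambda\equiv\lambda_0$. The remaining equations say that $[X_a,\lambda_0]=0$ and $\lambda_0e_k=0$, that is, $\lambda_0\in\mathfrak z$. ∎

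**Proof of Theorem D(1).** The flux condition is necessary by Stokes' theorem.

Assume it holds, and let $L\subset S$ be a non-empty compact domain. Choose $(A',\phi')$ on $\Sigma$ equal to $(A,\phi)$ near $L$, and equal to the pair of Lemma 6 on a small ball in each component $Y$ of $\Sigma\setminus L$. The operator $K=K_{A',\phi'}$ has finite type. Elements of $\mathfrak z$ define global Killing parameters, so unique continuation gives $\mathfrak k(Y)=\mathfrak z$.

Take $\theta\in C_c^\infty(S)$ equal to $1$ near $L$. The error $\rho=K^\dagger(\theta E,\theta\psi)$ vanishes near $L$. So it is a finite sum of terms $\rho_Y\in\Gamma_c(Y)$.

If $Y$ is bounded and $z\in\mathfrak z$, then
$$\langle\rho_Y,z\rangle=\int_Y\delta\big(\theta\,(E,z)_{\mathfrak g}\big)\,d\mathrm{vol}=\pm\int_{\partial Y}*(E,z)_{\mathfrak g}=0,$$
because $\partial Y\subset S$ bounds in $\Sigma$. Corollary 2(b) gives $v_Y\in\Gamma_c(Y)$ with $K^\dagger v_Y=\rho_Y$. If $Y$ is unbounded, Corollary 2(c) gives a solution $v_Y$ on $\Sigma$ supported in $Y$.

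The fields $(A',\phi')$, with momenta $(\theta E,\theta\psi)-\sum_Yv_Y$, satisfy Gauss' law on $\Sigma$ and agree with the given data near $L$.

It follows that an observable of $S$ vanishes on all global data if and only if it vanishes on all data that satisfy the flux condition. If $\mathfrak z=0$, such an observable is zero.

If $0\ne z\in\mathfrak z$, let $S$ be a shell in a coordinate ball. Let $\alpha$ be a closed $(d-1)$-form on $S$ with non-zero period. Take any $A$, take $\phi=\psi=0$, and put $*E=\alpha z$. These data have non-zero flux. So the flux is a non-zero observable of $S$ that vanishes on all global data. ∎

We now use two published theorems.

- **Chruściel–Shatah [CS].** On a four-dimensional globally hyperbolic spacetime, smooth Yang–Mills Cauchy data for a compact group that satisfy Gauss' law are induced by a smooth global solution. We combine this with the standard uniqueness statement: two solutions with the same data differ by a gauge transformation equal to $1$ on the Cauchy surface.
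- **Bernal–Sánchez [BS].** In a globally hyperbolic spacetime, every compact acausal spacelike hypersurface with boundary is contained in a spacelike Cauchy surface.

**Proof of Theorem D(2).** Necessity is again Stokes' theorem.

For sufficiency, let $C\subset U$ be compact and let $S$ be a Cauchy surface of $U$. Choose connected compact domains $L,L'\subset S$ with $J(C)\cap S\subset\operatorname{int}L$ and $L\subset\operatorname{int}L'$. By causal convexity, $L'$ is acausal in $M$. It therefore lies in a Cauchy surface $\Sigma$ of $M$.

The data on $\operatorname{int}L'$ satisfy the flux condition of part 1. Extend them from a neighbourhood of $L$ to $\Sigma$, and evolve. Let $U'\supset C$ be the development of $\operatorname{int}L$ in $U$. On $U'$, a gauge transformation $g$ with $g=1$ on $\operatorname{int}L$ carries the global solution to the given one.

Identify $U'$ and the bundle over it with products along $\mathbb R$, with $\operatorname{int}L$ at $t=0$. Take $\theta\in C_c^\infty(U')$ equal to $1$ near $C$. Then $(t,x)\mapsto g(\theta(t,x)t,x)$ extends by $1$ to a gauge transformation on $M$. It carries the global solution to one that agrees with the given solution near $C$. ∎

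**Proof of Theorem C(2).** On the trivial $SU(2)$ bundle take $E=0$, and let $A$ be the connection of Lemma 6, supported in a compact set $L\subset S$. Gauss' law holds, so these data define a background on $M$. By Lemma 6 and unique continuation, $\mathfrak k(M)=0$.

By uniqueness, the background is gauge equivalent to the trivial connection on $D(\Sigma\setminus L)=M\setminus J(L)$. It therefore has a nowhere vanishing Killing parameter there. This parameter is spacelike compact, because $\Sigma$ is compact. It is non-zero in the direct limit of Theorem A(1), because $M\setminus J(C)\supset\Sigma\setminus S\neq\emptyset$ for every compact $C\subset D(S)$. Hence $\mathcal N(D(S),M)\ne0$. ∎
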